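\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{cond}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bDel}{\boldsymbol\Delta}
\newcommand{\hA}{\widehat{\mathbf A}}
\newcommand{\hW}{\widehat{\mathbf W}}
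\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newcommand{\off}[1]{\|#1\|_{\mathrm{off}}}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\title{Rank Inference via Residual Subsampling:\\ A Short Proof without Eigenvector Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting a low-rank plus noise model requires knowing the rank. Han, Yang and Fan introduced a test for it, rank inference via residual subsampling (RIRS), and showed that its statistic is asymptotically standard normal under the null hypothesis. Their proof rests on asymptotic expansions of the spiked eigenvalues and eigenvectors. We give a self-contained proof of about two pages, in which two exact identities for the error of the low-rank fit replace the expansions. It yields the full theorem and shows that two of the six original conditions, eigenvalue separation and eigenvector delocalization, are unnecessary. A few more lines give the limit and the power under the alternative, provided that the tested rank does not split eigenvalues of equal magnitude. An example shows that this proviso cannot be removed.
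\end{abstract}

\section{Introduction}\label{sec:intro}

Networks and many other large data sets are recorded as matrices. A standard model writes the data matrix $\bX$ as a deterministic signal of low rank $K$ plus noise with independent entries. In the stochastic block model and its degree corrected and mixed membership versions, $K$ is the number of communities. It is rarely known, and this leads to the problem of testing
\begin{equation}\label{eq:hyp}
H_0: K=K_0\quad\text{vs.}\quad H_1:K>K_0
\end{equation}
for a given integer $K_0\ge1$.

Han, Yang and Fan \cite{HYF} proposed a test that needs no block structure. Their RIRS procedure removes the $K_0$ leading eigencomponents of $\bX$, adds up a random subsample of the remaining entries, and normalizes the sum. Their main result, Theorem 3.1 of \cite{HYF}, is that this statistic has a standard normal limit under $H_0$. The purpose of this paper is to prove that theorem by elementary means. Apart from basic linear algebra, we use only Weyl's inequality, Markov's inequality, Slutsky's lemma and Lyapunov's central limit theorem.

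The key is to treat the error of the low-rank fit as one matrix and never to approximate an individual eigenvector. The fit is orthogonal to its residual, and this gives a linear equation for the action of the error on the signal space. The fit has rank at most $K_0$, and this determines the rest of the error from that action.

Spectral tests for \eqref{eq:hyp} have been studied extensively. For block models, \cite{BS} and \cite{Lei} used the extreme eigenvalues of a rescaled residual matrix. A recent spectral method is \cite{WDZLT}, and \cite{AC} surveys normal limits in this area, including RIRS. There is also a large literature on the perturbation of low-rank approximations. Norm bounds are given in \cite{LHZ,TVV}, expansions with error bounds in \cite{VCR}, and results for spectral projectors in \cite{KX,Xia}. None of these results is needed below.

The closest work is \cite{HYF} itself, which contains the only earlier proof that we know of. It builds on the random matrix theory of \cite{FFHL1,FFHL2} and on five supplementary lemmas, with separate arguments for simple and repeated eigenvalues. The numerator of the statistic is expanded into a main term and seven corrections, which are bounded in turn, and a second expansion handles the denominator. We keep two steps of that proof: the comparison with the statistic built from the true noise, and the splitting of each sampling indicator into its mean and a centered part.

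Our argument differs in how it controls the estimation error, and its ingredients are classical. The first identity is used in the manner of the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}. The second is the vanishing of a Schur complement, which also underlies the orthographic retraction onto matrices of fixed rank \cite{AM}. That random noise has small bilinear forms in a few fixed directions is a theme of \cite{OVW}. Our bound on the norm of the noise is a crude version of the trace method \cite{FK}. What is new is the observation that these tools suffice, and under fewer conditions.

Section \ref{sec:model} describes the model and the idea of the proof. Section \ref{sec:main} states the results and compares their conditions with those of \cite{HYF}. All proofs are given in full in the Appendix.

\subsection{Notations}

Limits are taken as $n\to\infty$. For nonnegative sequences, $a\ll b$ means $a=o(b)$, $a\lesssim b$ means $a=O(b)$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The symbols $O_p$ and $o_p$ have their usual meaning. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\one$ for the vector of ones. For a symmetric matrix $\bM$ we put $\off{\bM}=(\sum_{i\ne j}M_{ij}^2)^{1/2}$, which is a seminorm. Results of \cite{HYF} are numbered as in the arXiv version.

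\section{Model setting and motivation}\label{sec:model}

\subsection{Model setting}

The model is that of \cite{HYF}. Let $\widetilde\bX=\bH+\bW$, where $\bH=(h_{ij})$ is a deterministic symmetric $n\times n$ matrix of rank $K$ and $\bW=(w_{ij})$ is symmetric noise. We observe either $\bX=\widetilde\bX$ (with selfloops) or $\bX=\widetilde\bX-\diag(\widetilde\bX)$ (without selfloops). To treat both at once, put $\bN=\bX-\bH$. Thus $\bN$ agrees with $\bW$ off the diagonal, and $N_{ii}$ is $w_{ii}$ or $-h_{ii}$.

Take spectral decompositions
\[
\bH=\sum_{k=1}^Kd_k\bv_k\bv_k^T,\qquad \bX=\sum_{k=1}^n\hat d_k\hat\bv_k\hat\bv_k^T,
\]
both ordered by decreasing absolute eigenvalue. Let $\bV=(\bv_1,\dots,\bv_K)$ and $d_{K+1}=0$. With $\sigma_{ij}^2=\var(w_{ij})$, the three scales of the problem are
\[
d=|d_K|,\qquad \alpha_n^2=\max_i\sum_{j=1}^n\sigma_{ij}^2,\qquad s_n^2=\sum_{i\ne j}\sigma_{ij}^2 .
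\]
For the tested rank $K_0\le K$, define the leading part of the signal, its estimate, the remaining signal and the estimation error by
\[
\bA=\sum_{k\le K_0}d_k\bv_k\bv_k^T,\qquad \hA=\sum_{k\le K_0}\hat d_k\hat\bv_k\hat\bv_k^T,\qquad \bB=\bH-\bA,\qquad \bDel=\hA-\bA .
\]
Under $H_0$ we have $\bB=\mathbf 0$. The residual matrix is
\begin{equation}\label{eq:resid}
\hW=\bX-\hA=\bB+\bN-\bDel .
\end{equation}

\subsection{Motivation}\label{sec:motiv}

Let $m=m_n$ be a positive integer. Let $Y_{ij}=Y_{ji}$, $i<j$, be i.i.d.\ Bernoulli variables with mean $1/m$, independent of $\bW$. The subsampled sum of a symmetric matrix $\bM$ is
\[
\cS(\bM)=\sqrt m\sum_{i\ne j}M_{ij}Y_{ij}.
\]
Suppose that $\bM$ is independent of the $Y_{ij}$. Given $\bM$, this sum has mean $m^{-1/2}\sum_{i\ne j}M_{ij}$ and variance $2(1-1/m)\off{\bM}^2$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:sample}
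\cS(\bM)=\frac{\one^T\bM\one-\tr\bM}{\sqrt m}+O_p(\off{\bM}).
\end{equation}

The noise term $\cS(\bW)$ is a sum of independent variables with total variance $2s_n^2$. By \eqref{eq:resid}, the task is to show that $\bDel$ is negligible on the scale $s_n$. Formula \eqref{eq:sample} shows that this does not require knowing the entries of $\bDel$. Since $\bDel$ has low rank, it is enough to bound two numbers, $\|\bDel\|$ and $\one^T\bDel\one$.

The second number needs its own argument. Even if $\|\bDel\|$ is of order $\alpha_n$, the trivial bound $|\one^T\bDel\one|\le n\|\bDel\|$ can succeed only when $m\gg n$, because $s_n^2\le n\alpha_n^2$. The theorem allows much smaller $m$. We gain by using that $\one$ is a fixed vector, and that bilinear forms of $\bN$ in fixed unit vectors are $O_p(1)$.

\section{Rank inference via residual subsampling}\label{sec:main}

\subsection{The RIRS test and its limits}

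In the present notation, the statistic of \cite{HYF} is
\begin{equation}\label{eq:T}
T_n=\frac{\cS(\hW)}{\sqrt2\,\off{\hW}},
\end{equation}
with $0/0=0$. We list all six conditions of that paper under their original numbers. Conditions \ref{c2} and \ref{c4} are included only for comparison.

\begin{cond}\label{c1}
The variables $w_{ij}$, $i\le j$, are independent, $|w_{ij}|\le L$ for a constant $L$, and $\E w_{ij}=0$ when $i\ne j$.
\end{cond}

\begin{cond}\label{c2}
There is a constant $c_0>0$ such that $|d_i|\ge(1+c_0)|d_j|$ whenever $|d_i|>|d_j|$.
\end{cond}

\begin{cond}\label{c3}
For some sequence $\theta_n>0$ and constants $\ep,\ep'>0$,
\begin{gather*}
\max_{i,j}\sigma_{ij}^2\le\theta_n,\qquad \max_i|h_{ii}|\lesssim\theta_n,\qquad \max\{n\theta_n,\log n\}\lesssim\alpha_n^2,\\
d\gtrsim\alpha_n^2(\log\log n)^{-\ep'},\qquad d\gtrsim\alpha_n(\log n)^{1+\ep}.
\end{gather*}
\end{cond}

\begin{cond}\label{c4}
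The entries of $\bV$ are uniformly $O(n^{-1/2})$.
\end{cond}

\begin{cond}\label{c5}
We have $s_n^2\gg m$ and, for some constant $\ep_1\in(0,\ep)$,
\[
s_n^2\gtrsim(\log n)^{\ep_1}\Big(\frac{n\|\bV^T\one\|^2}{m}+\alpha_n^2(\log n)^2+\frac nm+\frac{n^2\alpha_n^2(\log n)^6}{md^2}\Big).
\]
\end{cond}

\begin{cond}\label{c6}
$K\lesssim\log\log n$.
\end{cond}

The first theorem is Theorem 3.1 of \cite{HYF} with Conditions \ref{c2} and \ref{c4} removed.

\begin{theorem}\label{thm:null}
Let Conditions \ref{c1}, \ref{c3}, \ref{c5} and \ref{c6} hold. If $K=K_0$, then $T_n\tod N(0,1)$.
\end{theorem}

Under the alternative we need one spectral gap, at the tested rank:
\begin{equation}\label{eq:gap}
|d_{K_0}|\ge(1+c_0)|d_{K_0+1}|\quad\text{for a constant }c_0>0 .
\end{equation}
Under $H_0$ this holds automatically, say with $c_0=1$, because $d_{K+1}=0$.

\begin{theorem}\label{thm:alt}
Let Conditions \ref{c1}, \ref{c3}, \ref{c5} and \ref{c6} hold, let $K>K_0$, and suppose \eqref{eq:gap}.
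\begin{enumerate}
\item[(i)] If $\off{\bB}\ll s_n$, then $T_n-\cS(\bB)/(\sqrt2\,\off{\hW})\tod N(0,1)$.
\item[(ii)] If $|\sum_{i\ne j}B_{ij}|\gg\sqrt m\,(s_n+\off{\bB})$, then $|T_n|\to\infty$ in probability.
\end{enumerate}
\end{theorem}

In particular, the two-sided test with standard normal critical values attains its nominal level asymptotically, and its power tends to one in case (ii).

\subsection{Remarks on the conditions}

Theorem \ref{thm:null} allows the nonzero eigenvalues to have either sign, to coincide, or to be arbitrarily close. It places no bound on $|d_1/d_K|$.

The hypothesis in Theorem \ref{thm:alt}(i) is the same as in Theorem 3.2 of \cite{HYF}. The hypothesis in (ii) is implied by the one there, which has $\sqrt{K-K_0}\sum_{k>K_0}|d_k|$ in place of $\off{\bB}$. Under Condition \ref{c2}, the gap \eqref{eq:gap} says only that $|d_{K_0}|\ne|d_{K_0+1}|$. So we recover that theorem except for a tie at the tested rank, which we discuss in Section \ref{sec:tie}.

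\subsection{Choice of $m$}

Put $\kappa_n=K(1+\alpha_n^2/d)$. Conditions \ref{c3} and \ref{c6} give $\kappa_n\lesssim(\log\log n)^{1+\ep'}$, so $\kappa_n^2\ll(\log n)^{\ep_1/2}$. Since $\alpha_n\to\infty$, Condition \ref{c5} then implies
\begin{equation}\label{eq:m}
m\ll s_n^2\qquad\text{and}\qquad \kappa_n^2\Big(\alpha_n+\frac{\sqrt n\,\|\bV^T\one\|}{\sqrt m}+\frac{n}{\sqrt m\,d}\Big)\ll s_n .
\end{equation}
The proofs use Condition \ref{c5} only through \eqref{eq:m}, which may replace it in both theorems. For instance, suppose that Conditions \ref{c1} and \ref{c3} hold, $K$ is bounded, $\sigma_{ij}^2\asymp\theta_n$ uniformly and $d\gtrsim n\theta_n$. Then $\kappa_n\asymp1$, $\alpha_n^2\asymp n\theta_n$ and $s_n^2\asymp n^2\theta_n$. As $\|\bV^T\one\|\le\sqrt n$, every $m$ with $\theta_n^{-1}\ll m\ll n^2\theta_n$ satisfies \eqref{eq:m}.

\subsection{Tied eigenvalues under the alternative: why a gap?}\label{sec:tie}

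If $|d_{K_0}|=|d_{K_0+1}|$, then $\bB$ depends on the spectral decomposition chosen for $\bH$, whereas $T_n$ does not. The statement of Theorem 3.2 in \cite{HYF} does not exclude this case. The following example shows that its conclusions can then fail. The null theorem is not affected.

\begin{example}\label{ex}
Let $n=2\nu$ with $\nu$ even, $\theta_n=n^{-1/4}$ and $m=n$. Choose $\bz\in\{-1,1\}^\nu$ with entries summing to zero. Let $\bX$ be block diagonal with the two $\nu\times\nu$ blocks
\[
\bX_1=\theta_n\bz\bz^T+\bW_1,\qquad \bX_2=\theta_n\one\one^T+\bW_2 .
\]
The entries of $\bW_1$ and $\bW_2$ on and above the diagonal are i.i.d.\ uniform on $[-\sqrt{3\theta_n},\sqrt{3\theta_n}]$. Then $K=2$ and $d_1=d_2=\nu\theta_n$. Take $K_0=1$, and let $\bv_k$ be supported on block $k$. Conditions \ref{c1}--\ref{c6} and the hypotheses in (i) and (ii) all hold, but both conclusions of Theorem \ref{thm:alt} fail. This is verified in Section \ref{sec:ex}.
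\end{example}

\appendix
\section{Proof of the main results}

\subsection{Outline of the proof}

Lemma \ref{lem:noise} records three standard facts about the noise. Lemma \ref{lem:err} bounds the two numbers singled out in Section \ref{sec:motiv}, using the identities \eqref{eq:id1} and \eqref{eq:id2}. Both theorems then follow from \eqref{eq:sample} and the central limit theorem. A reader interested only in Theorem \ref{thm:null} may set $\bB=\mathbf 0$ throughout. We use Weyl's inequality in the form that the $k$th largest singular values of $\bH+\bN$ and $\bH$ differ by at most $\|\bN\|$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:noise}
Under Conditions \ref{c1} and \ref{c3}, uniformly over deterministic unit vectors $\bx$ and $\by$,
\[
\E(\bx^T\bN\by)^2\lesssim1,\qquad \E\|\bN\bx\|^2\lesssim\alpha_n^2,\qquad \|\bN\|=O_p(\alpha_n\log n)=o_p(d).
\]
\end{lemma}

\begin{proof}
The diagonal of $\bN$ is bounded, because $|h_{ii}|\lesssim\theta_n\lesssim\alpha_n^2/n\le L^2$. Since $\alpha_n\to\infty$, we may assume that this diagonal is zero and that $\alpha_n\ge L$. By independence,
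\[
\E(\bx^T\bN\by)^2=\sum_{i<j}\sigma_{ij}^2(x_iy_j+x_jy_i)^2\le2L^2,\qquad
\E\|\bN\bx\|^2=\sum_{i\ne j}\sigma_{ij}^2x_j^2\le\alpha_n^2 .
\]

Next expand $\E\tr\bN^{2r}$ as a sum over closed walks of length $2r$. Group the walks by which of their $2r$ indices coincide. There are at most $(2r)^{2r}$ groups, and a group contributes only if every edge is traversed at least twice. Fix such a group and a spanning tree of its graph, with $t\le r$ edges. Keep two factors for each tree edge and bound all other factors by $L$. Each walk then contributes at most $L^{2r-2t}\prod_{ij\in\text{tree}}\sigma_{ij}^2$. Summing over the vertex labels, leaves first, gives at most $nL^{2r-2t}\alpha_n^{2t}\le n\alpha_n^{2r}$. Hence $\E\|\bN\|^{2r}\le n(2r\alpha_n)^{2r}$. With $r=\lceil\log n\rceil$, Markov's inequality gives $\PP(\|\bN\|>2er\alpha_n)\le1/n$. Finally, $\alpha_n\log n\ll d$ by Condition \ref{c3}.
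\end{proof}

\begin{lemma}\label{lem:err}
Under Conditions \ref{c1}, \ref{c3}, \ref{c6} and \eqref{eq:gap}, with $\kappa_n=K(1+\alpha_n^2/d)$,
\[
\|\bDel\|=O_p(\sqrt K\alpha_n),\qquad
\one^T\bDel\one=O_p\big(\kappa_n\sqrt n\,\|\bV^T\one\|+\kappa_n^2\,n/d\big).
\]
\end{lemma}

\begin{proof}
Let $\bU=(\bv_1,\dots,\bv_{K_0})$, and let $k$ range over $1,\dots,K_0$. With $c=c_0/(2+2c_0)$, the gap \eqref{eq:gap} gives $\|\bB\|\le(1-2c)|d_k|$.

\medskip\noindent\emph{Step 1: the fit is orthogonal to the residual.}
We have $\hW\hA=\mathbf 0$ and $\hA\bv_k=d_k\bv_k+\bDel\bv_k$, so $d_k\hW\bv_k+\hW\bDel\bv_k=\mathbf 0$. By \eqref{eq:resid}, $\hW\bv_k=\bN\bv_k-\bDel\bv_k$. Therefore
\begin{equation}\label{eq:id1}
\bDel\bv_k=\bN\bv_k+d_k^{-1}\hW\bDel\bv_k .
\end{equation}
With probability tending to one, $\|\bN\|\le cd$. Weyl's inequality then gives
\[
\|\hW\|=|\hat d_{K_0+1}|\le\|\bB\|+\|\bN\|\le(1-c)|d_k|,
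\]
and \eqref{eq:id1} yields $\|\bDel\bv_k\|\le\|\bN\bv_k\|/c$ for all $k$. Since $\E\sum_k\|\bN\bv_k\|^2\lesssim K\alpha_n^2$,
\begin{equation}\label{eq:DU}
\|\bDel\bU\|_F=O_p(\sqrt K\alpha_n)=o_p(d).
\end{equation}

\medskip\noindent\emph{Step 2: the fit has rank at most $K_0$.}
By \eqref{eq:DU} we may work on the event $\|\bDel\bU\|\le d/2$. There the matrix
\[
\bG=\bU^T\hA\bU=\diag(d_1,\dots,d_{K_0})+\bU^T\bDel\bU
\]
is invertible, with $\|\bG^{-1}\|\le2/d$. Given any $\bx\in\mathbb R^n$, put $\bq=\bx-\bU\bU^T\bx$. Then $\bA\bq=\mathbf 0$, so $\hA\bq=\bDel\bq$. The matrix $(\bU,\bq)^T\hA(\bU,\bq)$ has order $K_0+1$ and is thus singular. Hence the Schur complement of its block $\bG$ is zero:
\begin{equation}\label{eq:id2}
\bq^T\bDel\bq=(\bU^T\bDel\bq)^T\bG^{-1}(\bU^T\bDel\bq).
\end{equation}
Since $\bx^T\bDel\bx=(\bx-\bq)^T\bDel(\bx+\bq)+\bq^T\bDel\bq$, it follows that
\begin{equation}\label{eq:quad}
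|\bx^T\bDel\bx|\le\|\bU^T\bx\|\,\|\bU^T\bDel(\bx+\bq)\|+\frac2d\,\|\bU^T\bDel\bq\|^2 .
\end{equation}
The supremum over unit vectors $\bx$ gives $\|\bDel\|\le2\|\bDel\bU\|+2\|\bDel\bU\|^2/d\le3\|\bDel\bU\|$. With \eqref{eq:DU}, this proves the first claim.

\medskip\noindent\emph{Step 3: a fixed direction.}
Substituting \eqref{eq:resid} into \eqref{eq:id1} gives
\[
(\bI-\bB/d_k)\bDel\bv_k=\bN\bv_k+d_k^{-1}(\bN-\bDel)\bDel\bv_k .
\]
Let $\bz$ be a deterministic unit vector. The vectors $\by_k=(\bI-\bB/d_k)^{-1}\bz$ are deterministic and have norm at most $1/(2c)$. (Under $H_0$ they all equal $\bz$.) Multiplying by $\by_k^T$, we get
\[
\bz^T\bDel\bv_k=\by_k^T\bN\bv_k+d_k^{-1}(\bN\by_k-\bDel\by_k)^T\bDel\bv_k ,
\]
and so
\[
\|\bU^T\bDel\bz\|\le\sum_k|\by_k^T\bN\bv_k|+\Big(\max_k\|\bN\by_k\|+\frac{\|\bDel\|}{2c}\Big)\frac{\|\bDel\bU\|_F}{d}.
\]
By Lemma \ref{lem:noise}, the sum has mean $O(K)$, and $\E\max_k\|\bN\by_k\|^2\le\sum_k\E\|\bN\by_k\|^2\lesssim K\alpha_n^2$. Together with \eqref{eq:DU} and the first claim, this shows that $\|\bU^T\bDel\bz\|=O_p(\kappa_n)$.

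Now take $\bx=\one$ in \eqref{eq:quad}. The vectors $\one+\bq$ and $\bq$ are deterministic and have norm at most $2\sqrt n$, so their images under $\bU^T\bDel$ have norm $O_p(\kappa_n\sqrt n)$. As $\|\bU^T\one\|\le\|\bV^T\one\|$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:null}}

We first show that the estimation error is negligible. The rank of $\bDel$ is at most $2K$, so $\off{\bDel}$ and $|\tr\bDel|$ are at most $2K\|\bDel\|$, which is $O_p(\kappa_n^2\alpha_n)$ by Lemma \ref{lem:err}. By \eqref{eq:m}, both are $o_p(s_n)$. Lemma \ref{lem:err} and \eqref{eq:m} also give $m^{-1/2}\one^T\bDel\one=o_p(s_n)$. Since $\bDel$ is independent of the $Y_{ij}$, formula \eqref{eq:sample} applies, and we obtain
\begin{equation}\label{eq:small}
\cS(\bDel)=o_p(s_n),\qquad \off{\bDel}=o_p(s_n).
\end{equation}

We next treat the true noise, as in \cite{HYF}. The sum $\cS(\bW)=\sum_{i<j}2\sqrt m\,w_{ij}Y_{ij}$ has independent centered terms. Their variances add up to $2s_n^2$, and their fourth moments add up to at most $8L^2ms_n^2=o(s_n^4)$. This is Lyapunov's condition. Moreover, $\off{\bW}^2$ has mean $s_n^2$ and variance at most $2L^2s_n^2=o(s_n^4)$. Hence
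\begin{equation}\label{eq:oracle}
\frac{\cS(\bW)}{\sqrt2\,s_n}\tod N(0,1),\qquad \off{\bW}=s_n+o_p(s_n).
\end{equation}

Under $H_0$, the matrices $\hW$ and $\bW-\bDel$ agree off the diagonal. By \eqref{eq:small}, \eqref{eq:oracle}, the triangle inequality and Slutsky's lemma,
\[
T_n=\frac{\cS(\bW)+o_p(s_n)}{\sqrt2\,s_n+o_p(s_n)}\tod N(0,1).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:alt}}

The derivation of \eqref{eq:small} and \eqref{eq:oracle} used $H_0$ only through \eqref{eq:gap}, so both remain valid. By \eqref{eq:resid},
\[
\cS(\hW)-\cS(\bB)=\cS(\bW)+o_p(s_n),\qquad \big|\off{\hW}-s_n\big|\le\off{\bB}+o_p(s_n).
\]
Part (i) follows by Slutsky's lemma. For part (ii), put $b_n=s_n+\off{\bB}$. The display above and \eqref{eq:sample} give $\off{\hW}=O_p(b_n)$ and
\[
\cS(\hW)=m^{-1/2}\sum_{i\ne j}B_{ij}+O_p(b_n).
\]
By hypothesis the first term has absolute value $\gg b_n$. Hence $|T_n|\to\infty$ in probability. \qed

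\subsection{Verification of Example \ref{ex}}\label{sec:ex}

In the example, $\alpha_n^2=d\asymp n^{3/4}$, $s_n^2\asymp n^{7/4}$ and $\|\bV^T\one\|^2=\nu$, and Conditions \ref{c1}--\ref{c6} follow by substitution. Also $\off{\bB}\le d\ll s_n$, and $\sum_{i\ne j}B_{ij}\asymp n^{7/4}\gg n^{11/8}\asymp\sqrt m\,s_n$. So the hypotheses in (i) and (ii) hold, and $\cS(\bB)/s_n\to\infty$ in probability by \eqref{eq:sample}.

Conjugation by $\diag(\bz)$ shows that the independent variables $\|\bX_1\|$ and $\|\bX_2\|$ have the same continuous distribution. The event $\Omega=\{\|\bX_2\|>\|\bX_1\|\}$ therefore has probability $1/2$. On $\Omega$ the fit is supported on the second block, so
\[
\hW=\bW+d_1\bv_1\bv_1^T-\bDel',
\]
where $\bDel'$ is the error of the rank one fit to $\bX_2$, padded with zeros. The block $\bX_2$ alone satisfies the assumptions of Theorem \ref{thm:null}, so \eqref{eq:small} holds for $\bDel'$. By \eqref{eq:sample} it also holds for $d_1\bv_1\bv_1^T$, because $\bv_1^T\one=0$ and $d_1\ll s_n$. Thus on $\Omega$ we have $\off{\hW}=s_n+o_p(s_n)$ and $T_n=O_p(1)$. Either conclusion of Theorem \ref{thm:alt} would force $|T_n|$ to diverge there. \qed

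\end{document}
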